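\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\LE{{\mathsf{L}}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Intersections of loop-erased random walks\\ on graphs and Euclidean lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lyons, Peres and Schramm proved that if two independent copies of a transient Markov chain intersect infinitely often, then so do one copy and the loop-erasure of the other. This is the theorem that allows the trees of a uniform spanning forest to be counted through random walk intersections. They asked whether the two loop-erasures must also intersect infinitely often. We show that the answer is no, and we determine the graphs on which it is yes. The implication holds for every nearest-neighbour walk on a locally finite graph if and only if the graph has no infinite complete minor. On $\Z^d$ it therefore holds for every position-dependent bias when $d\le2$. For each $d\ge3$ it fails for a walk whose transition probabilities are bounded below. The counterexamples are not reversible.
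\end{abstract}

\section{Introduction and main results}

Let $G$ be an infinite, connected, locally finite graph. By a \emph{walk on $G$} we mean a Markov chain on its vertices whose transition probability $p(x,y)$ is positive exactly when $x$ and $y$ are adjacent. Simple random walk and the $\lambda$-biased random walk are examples. Reversibility is not assumed, so the bias may vary arbitrarily from one vertex to the next. The walk is \emph{uniformly elliptic} if $p(x,y)$ is bounded away from $0$ over adjacent pairs.

Let $X=(X_n)$ be a path that visits each state finitely often. Its \emph{loop-erasure} $\LE(X)$ is obtained by erasing cycles in the order in which they are formed. Equivalently, it obeys the \emph{last-exit rule}: it starts at $X_0$, and from a state $x$ it moves to the state that follows the last visit of $X$ to $x$. When we intersect paths, we regard them as sets of states. A transient chain has the \emph{intersection property} if two independent copies $X,Y$ satisfy $|X\cap Y|=\infty$ almost surely. For an irreducible chain this does not depend on the starting points.

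Intersections determine the number of trees in a uniform spanning forest. Pemantle \cite{Pem} proved that the forest on $\Z^d$ is connected if and only if $d\le 4$. Benjamini, Lyons, Peres and Schramm \cite[Theorem~9.4]{BLPS} expressed the number of trees in the wired forest of any network through intersections of independent walks. Using their criterion, Shi, Sidoravicius, Song, Wang and Xiang \cite{SSSWX} showed that the forest of the $\lambda$-biased walk on $\Z^d$, $0<\lambda<1$, has $2^d$ trees for $d=2,3$ and infinitely many for $d\ge4$.

In Wilson's algorithm \cite{Wil}, however, a walk joins a tree only when it hits the \emph{loop-erasure} of an earlier walk. The criterion therefore rests on the following theorem of Lyons, Peres and Schramm \cite[Theorem~1.1]{LPS}. If $X$ and $Y$ are independent transient Markov chains with the same transition probabilities and arbitrary starting points, then
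\begin{equation}\label{e:LPS}
|\LE(X)\cap Y|=\infty\quad\text{almost surely on the event }\{|X\cap Y|=\infty\}.
\end{equation}
At the end of \cite{LPS} they asked whether the loops of the second path may be erased as well.

\medskip
\noindent{\bf Question.} \emph{Suppose that $|X\cap Y|=\infty$ almost surely. Must $|\LE(X)\cap\LE(Y)|=\infty$ almost surely?}
\medskip

In terms of forests, \eqref{e:LPS} says that the intersection property makes Wilson's algorithm produce a single tree. The question is whether the paths to infinity in two \emph{independent} samples of this tree meet infinitely often. Lawler \cite{Law} had proved that they do for simple random walk on $\Z^4$. To our knowledge the general question has remained open.

Our first result answers it in the negative, even when the two chains intersect as much as they possibly can. It is proved in Section~\ref{s:blocks}.

\begin{thm}\label{T:chain}
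There is a transient Markov chain on a countably infinite state space with the following property. For independent copies $X,Y$ with any starting points, almost surely each of $X$ and $Y$ visits all but finitely many states, and yet $\LE(X)\cap\LE(Y)$ is finite.
\end{thm}

The second result identifies the graphs on which the answer is always positive. We say that $G$ has a \emph{$K_\infty$ minor} if it contains infinitely many disjoint connected sets of vertices, any two of which are joined by an edge.

\begin{thm}\label{T:minor}
Let $G$ be an infinite, connected, locally finite graph.
\begin{enumerate}[(i)]
\item Suppose that $G$ has no $K_\infty$ minor. Then for every transient walk on $G$ with the intersection property, $|\LE(X)\cap\LE(Y)|=\infty$ almost surely.
\item Suppose that $G$ has a $K_\infty$ minor. Then there is a transient walk on $G$ with the intersection property for which $|\LE(X)\cap\LE(Y)|<\infty$ almost surely.
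\end{enumerate}
In both parts $X$ and $Y$ are independent copies of the walk with arbitrary starting points.
\end{thm}

Part (i) applies to all planar graphs, and more generally to all graphs that exclude some finite minor. It needs no bound on degrees or transition probabilities. In particular, if the wired uniform spanning forest of a transient network on such a graph is connected, then the paths to infinity in two independent samples meet infinitely often. Part (ii) applies already to $\Z^2\times\{0,1\}$, where the sets $(\Z\times\{i\}\times\{0\})\cup(\{i\}\times\Z\times\{1\})$ form a $K_\infty$ minor.

The walks built for part (ii) have very small transition probabilities. On Euclidean lattices this can be avoided.

\begin{thm}\label{T:lattice}
The following holds if and only if $d\ge3$. There is a transient, uniformly elliptic walk on $\Z^d$ such that, for independent copies $X,Y$ with any starting points,
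$$
|X\cap Y|=\infty\qquad\text{and}\qquad|\LE(X)\cap\LE(Y)|<\infty\qquad\text{almost surely.}
$$
\end{thm}

The counterexamples come from a substitution. If each state of a finite chain is replaced by a fast copy of another finite chain, and this is repeated, then the common points of two loop-erasures evolve as a branching process. We find a three-state chain for which this process has mean $1+\eps^4$ and variance of order $\eps^2$. It survives with probability of order $\eps^2$ only. The calculation uses leading-order expansions over spanning trees, as in Freidlin and Wentzell \cite[Chapter~6]{FW}.

The positive result combines a zero--one law with the symmetry among several independent paths. Benjamini, Curien and Georgakopoulos \cite{BCG} used an argument of this kind to deduce the intersection property from the Liouville property on planar graphs. In place of planar topology we use the ray graph, a notion from infinite graph theory \cite{Bow}.

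Section~\ref{s:blocks} contains the substitution and the proof of Theorem~\ref{T:chain}. Theorem~\ref{T:minor} is proved in Section~\ref{s:minor}. Section~\ref{s:lattice} proves Theorem~\ref{T:lattice} and ends with a discussion of the reversible case, which we settle only on graphs without a $K_\infty$ minor.

\section{Chains with disjoint loop-erasures}\label{s:blocks}

An \emph{arborescence} of a finite set is a spanning tree whose edges are all directed towards one vertex, called its root. We use Wilson's theorem \cite{Wil} (see also \cite[Section~4.1]{LP}) in the following form.

Consider a finite Markov chain that is almost surely absorbed at a state $\partial$. Start with the tree $\{\partial\}$ and go through the other states in any order. From each one, run an independent chain until it hits the current tree, and add its loop-erasure. The result is an arborescence rooted at $\partial$, and its probability is proportional to the product of the transition probabilities along its edges. In particular, its path from $x$ to $\partial$ has the law of the loop-erasure of the chain started at $x$.

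\subsection{Blocks and substitution}

A \emph{block} $B=(V,r,\mu,q)$ consists of
\begin{itemize}
\item a finite nonempty set $V$;
\item weights $r(x,y)\ge0$ for $x\ne y$, such that the pairs of positive weight form a strongly connected directed graph on $V$;
\item a probability measure $\mu$ on $V$, the entrance law;
\item exit weights $q:V\to[0,\infty)$, not all zero.
\end{itemize}
Give an arborescence $T$ of $V$, with any root, the weight
$$
w_B(T):=q(\mathrm{root}(T))\prod_{(x,y)\in T}r(x,y).
$$
Choose $T$ with probability proportional to $w_B$, and independently choose a state with law $\mu$. The \emph{route} $\Gamma_B$ is the set of states on the path in $T$ from this state to the root. With $\Gamma_B'$ an independent copy, put
$$
\kappa(B):=\P(\Gamma_B\cap\Gamma'_B\neq\varnothing).
$$

\begin{prop}\label{P:inf}
The infimum of $\kappa(B)$ over all blocks is $0$.
\end{prop}

The proof relies on the following lemma.

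\begin{lem}\label{L:subst}
Let $A$ and $B$ be blocks, and let $N:=|\Gamma_A\cap\Gamma_A'|$. There are blocks $C_t$, $t>0$, with
$$
\lim_{t\to0}\kappa(C_t)=1-\E\big[(1-\kappa(B))^N\big].
$$
\end{lem}

\begin{proof}
Write $A=(U,R,M,Q)$ and $B=(V,r,\mu,q)$. The block $C_t$ has state space $U\times V$, entrance law $M\otimes\mu$, exit weights $Q(u)q(x)$, and edge weights
$$
r_t\big((u,x),(u',y)\big):=
\begin{cases}
r(x,y),&u=u',\\
t\,R(u,u')\,q(x)\,\mu(y),&u\ne u'.
\end{cases}
$$
It is strongly connected. Call each set $\{u\}\times V$ a copy, and call an edge between two different copies external.

In an arborescence of $U\times V$, every copy that does not contain the root has an outgoing external edge. Hence there are at least $|U|-1$ external edges. The arborescences with exactly $|U|-1$ external edges correspond bijectively to the following data:
\begin{itemize}
\item an arborescence $S$ of $U$;
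\item for each $u\in U$, an arborescence $T_u$ of $V$, placed in the copy $\{u\}\times V$;
\item for each edge $e=(u,u')$ of $S$, a state $y_e\in V$. The corresponding external edge runs from $(u,\mathrm{root}(T_u))$ to $(u',y_e)$.
\end{itemize}
The weight of such an arborescence is
$$
t^{|U|-1}\,w_A(S)\prod_{u\in U}w_B(T_u)\prod_{e\in S}\mu(y_e).
$$
All other arborescences have weight $O(t^{|U|})$. So in the limit $t\to0$, the trees $S$ and $T_u$ are independent, with laws proportional to $w_A$ and $w_B$. Given these trees, the states $y_e$ are independent with law $\mu$.

The route of $C_t$ then follows a route of $A$ from copy to copy. It enters each of these copies at an independent $\mu$-distributed state, and follows $T_u$ to its root. Thus $\Gamma_{C_t}$ converges in law to
$$
\bigcup_{u\in\Gamma_A}\{u\}\times\Gamma_u,
$$
where the $\Gamma_u$ are independent copies of $\Gamma_B$, independent of $\Gamma_A$. Two independent sets of this form have $N$ copies in common. They meet in each of them independently, with probability $\kappa(B)$.
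\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:inf}]
Fix $\eps\in(0,1)$. For $s>0$, let $A_s$ be the block on $\{0,1,2\}$ whose nonzero weights are
\begin{gather*}
R(0,2)=R(2,1)=R(1,2)=1,\qquad R(1,0)=s,\\
M(0)=1-\eps,\quad M(1)=\eps,\qquad Q(0)=\frac{1-\eps}{s},\quad Q(2)=\eps.
\end{gather*}
Exactly three arborescences have positive weight:
$$
\{2\to1,\ 1\to0\},\qquad\{0\to2,\ 1\to2\},\qquad\{1\to0,\ 0\to2\}.
$$
Their weights are $1-\eps$, $\eps$ and $s\eps$. As $s\to0$, the route therefore converges to the following law:
$$
\begin{array}{c|cccc}
\text{route}&\{0\}&\{0,1\}&\{0,2\}&\{1,2\}\\ \hline
\text{probability}&(1-\eps)^2&\eps(1-\eps)&\eps(1-\eps)&\eps^2
\end{array}
$$
Let $N$ be the number of common states of two independent routes with this law. Then $N\le 2$, and
$$
\P(N=0)=2\eps^2(1-\eps)^2,\qquad \P(N=2)=2\eps^2(1-\eps)^2+\eps^4 .
$$
Consequently, for $c\in[0,1]$,
$$
f_\eps(c):=1-\E[(1-c)^N]=c+\eps^4c-\P(N=2)\,c^2 .
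$$

Let $\kappa_*$ be the infimum in the proposition. Apply Lemma~\ref{L:subst} to $A_s$ and any block $B$, and let $s\to0$. This gives $\kappa_*\le f_\eps(\kappa(B))$. Letting $\kappa(B)\to\kappa_*$, we obtain $\kappa_*\le f_\eps(\kappa_*)$, that is, $\P(N=2)\kappa_*^2\le\eps^4\kappa_*$. Hence
$$
\kappa_*\le\frac{\eps^2}{2(1-\eps)^2}.
$$
Since $\eps$ is arbitrary, $\kappa_*=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:chain}}

For a chain absorbed at $\partial$, a \emph{run} is its trajectory strictly before absorption.

\begin{lem}\label{L:finite}
For every $\eps\in(0,1)$ there are a finite set $V$, an initial law on $V$, and a Markov chain on $V\cup\{\partial\}$, absorbed almost surely from every state, such that:
\begin{enumerate}[(i)]
\item a run visits all of $V$ with probability greater than $1-\eps$;
\item the loop-erasures of two independent runs intersect with probability less than $\eps$;
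\item all initial and transition probabilities are dyadic rationals.
\end{enumerate}
\end{lem}

\begin{proof}
Take a block $B=(V,r,\mu,q)$ with $\kappa(B)<\eps$; necessarily $|V|\ge2$. Start the chain with law $\mu$. From $x$, let it jump to $y$ or to $\partial$ with probabilities proportional to $r(x,y)$ and $t\,q(x)$. At $t=0$ it is irreducible on $V$, so (i) holds for small $t>0$.

By Wilson's theorem, the loop-erasure of a run is distributed as the path from a $\mu$-distributed state in a random arborescence rooted at $\partial$, with $\partial$ omitted. As $t\to0$, this arborescence has a single edge into $\partial$ with probability tending to $1$. Given that event, its restriction to $V$ has law proportional to $w_B$. So the loop-erasure, as a set, converges in law to $\Gamma_B$, and (ii) holds for small $t$.

Fix such a $t$. Among chains with the same positive entries, the law of a run is continuous in total variation. Since (i) and (ii) are strict inequalities, a small perturbation gives (iii).
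\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chain}]
For $k\ge1$, apply Lemma~\ref{L:finite} with $\eps=2^{-k}$ to obtain disjoint sets $V_k$ with initial laws $\mu_k$. Define a chain $P$ on $\bigcup_kV_k$ as follows. In $V_k$ it moves as the $k$-th chain, except that in place of being absorbed it jumps to a state of $V_{k+1}$ chosen according to $\mu_{k+1}$.

This chain is transient. For all large $k$, its trajectory in $V_k$ is one run of the $k$-th chain. Since it never returns to $V_k$, the part of its loop-erasure in $V_k$ is the loop-erasure of that run. Both assertions now follow from the Borel--Cantelli lemma.
\end{proof}

\subsection{A directed graph of degree three}

To transfer the example to other graphs we need a version of bounded degree. Simple random walk on a directed graph follows a uniformly chosen outgoing edge at each step.

\begin{lem}\label{L:circuit}
There is a directed graph $D$, with simple underlying graph and with vertices partitioned into finite layers $D_1,D_2,\dots$, such that:
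\begin{enumerate}[(i)]
\item each vertex has either out-degree $1$ and in-degree at most $2$, or out-degree $2$ and in-degree $1$;
\item every edge starting in $D_k$ ends in $D_k\cup D_{k+1}$, and simple random walk almost surely leaves each layer that it visits;
\item for independent simple random walks $Z,Z'$ with any starting points, almost surely $Z$ and $Z'$ have infinitely many edges in common, while $\LE(Z)\cap\LE(Z')$ is finite.
\end{enumerate}
Every subdivision of $D$ has the same properties.
\end{lem}

\begin{proof}
Replace each state $x$ of the chain $P$ by an edge $x^-\to x^+$. Choose $m=m(x)\ge1$ so that all the numbers $2^mP(x,y)$ are integers. Attach to $x^+$ a full binary tree of depth $m$, directed away from $x^+$, and give the label $y$ to exactly $2^mP(x,y)$ of its leaves. For each state $y$, join the finitely many leaves labelled $y$ to $y^-$ by a tree directed towards $y^-$, with in-degrees at most $2$.

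The \emph{gadget} of $x$ consists of the tree leaving $x^+$, together with the tree entering $x^-$ without its labelled leaves. Let $D_k$ be the union of the gadgets of the states in $V_k$. Observed at the vertices $x^+$, a simple random walk $Z$ is a copy $X$ of the chain $P$. This gives (i), (ii), and the first assertion of (iii).

Now apply the last-exit rule to $Z$. From the tree entering $x^-$, the loop-erasure must proceed to $x^+$. It then follows the last descent of $Z$ from $x^+$. This descent leads to the gadget of the state that follows the last visit of $X$ to $x$. So, apart from finitely many initial vertices, $\LE(Z)$ lies in the gadgets of the states of $\LE(X)$. Theorem~\ref{T:chain} completes the proof of (iii).

In a subdivision, assign each new vertex to the layer of the tail of its edge. Apart from an initial segment, a new vertex lies on the loop-erasure only if that tail does. Hence (i)--(iii) persist.
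\end{proof}

\section{Loop-erased intersections and complete minors}\label{s:minor}

\subsection{Graphs without a $K_\infty$ minor: Proof of Theorem~\ref{T:minor}(i)}

A \emph{ray} is an infinite self-avoiding path. A measurable set $A$ of rays is a \emph{tail set} if, whenever two rays have a common terminal segment, either both or neither belong to $A$. Write $X^x$ for the chain started at $x$.

\begin{lem}\label{L:zeroone}
Consider an irreducible transient chain with the intersection property. For every tail set $A$, the probability $\P(\LE(X^x)\in A)$ does not depend on $x$, and it equals $0$ or $1$.
\end{lem}

\begin{proof}
Let $X^x$ and $X^y$ be independent. By \eqref{e:LPS}, the time $\tau$ at which $X^x$ first hits $\LE(X^y)$ is almost surely finite. Let $\gamma$ be the ray that follows $\LE(X^x[0,\tau])$ and then continues along $\LE(X^y)$.

We claim that $\gamma$ has the law of $\LE(X^x)$. For chains absorbed on leaving a finite set, this is Wilson's theorem applied with the two orders $(y,x)$ and $(x,y)$. Now let the finite set increase to the whole state space. By transience, on any fixed finite set the loop-erasure of the stopped chain eventually agrees with that of the infinite chain. The claim follows.

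Since $\gamma\in A$ if and only if $\LE(X^y)\in A$, the probability $\alpha:=\P(\LE(X^x)\in A)$ does not depend on $x$.

Let $B$ be a set of rays determined by their first $n$ vertices. Let $T<\infty$ be a time, depending only on $X^x$, such that $\LE(X^x[0,t])$ and $\LE(X^x)$ have the same first $n$ vertices for all $t\ge T$. If $X^y$ avoids $X^x[0,T]$, then $\gamma\in B$ if and only if $\LE(X^x)\in B$. By independence of $X^x$ and $X^y$,
\begin{equation}\label{e:decouple}
\big|\P(\LE(X^x)\in A\cap B)-\alpha\,\P(\LE(X^x)\in B)\big|\le\P\big(X^y\cap X^x[0,T]\ne\varnothing\big).
\end{equation}

For a finite set $F$, the probability that the chain visits $F$ after time $m$ tends to $0$. By the Markov property, $\inf_y\P(X^y\cap F\neq\varnothing)=0$. Choosing first $F$ and then $y$, we can make the right side of \eqref{e:decouple} arbitrarily small. So the event $\{\LE(X^x)\in A\}$ is independent of every initial segment of $\LE(X^x)$, and hence of itself.
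\end{proof}

By Fubini's theorem and induction, both conclusions extend to any event about finitely many independent loop-erasures that is a tail set in each of them separately.

\begin{proof}[Proof of Theorem~\ref{T:minor}(i)]
Consider a transient walk on $G$ with the intersection property. Suppose that $\P(|\LE(X)\cap\LE(Y)|=\infty)<1$ for some starting points. We construct a $K_\infty$ minor.

By Lemma~\ref{L:zeroone}, this probability is $0$ for all starting points. Let $X^1,X^2,\dots$ be independent walks from a common vertex, and put $\gamma_i:=\LE(X^i)$. Almost surely, any two of these rays have finite intersection.

\textbf{Step 1.} Fix $k\ge2$. For distinct $i,j\le k$, say that $i$ and $j$ are \emph{$k$-linked} if, for every finite set $F$, some path in $G\setminus F$ joins $\gamma_i$ to $\gamma_j$ and avoids the other rays among $\gamma_1,\dots,\gamma_k$. The linked pairs form the ray graph of $\gamma_1,\dots,\gamma_k$. We show that almost surely all pairs are $k$-linked.

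Let $F$ be a finite set containing all pairwise intersections of $\gamma_1,\dots,\gamma_k$. After their last visits to $F$, the walks $X^1$ and $X^2$ still intersect. They also contain terminal segments of $\gamma_1$ and $\gamma_2$, respectively. Hence some path in $G\setminus F$ joins $\gamma_1$ to $\gamma_2$. Follow it from its last vertex on $\gamma_1$ until it next meets one of $\gamma_2,\dots,\gamma_k$, say $\gamma_j$. This subpath avoids the remaining $k-2$ rays. As $F$ runs through an exhaustion of $G$, some value of $j$ occurs infinitely often. So at least one pair is $k$-linked.

The event that $i$ and $j$ are $k$-linked is a tail set in each ray, so it has probability $0$ or $1$. By exchangeability this probability is the same for all pairs. It is therefore $1$.

\textbf{Step 2.} Fix a realisation in which the rays have finite pairwise intersections and Step 1 holds for every $k$. We construct disjoint, connected, pairwise adjacent sets $B_1,B_2,\dots$, where $B_i$ is the union of a finite set and a terminal segment of $\gamma_i$.

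Put $B_1:=\gamma_1$. Given $B_1,\dots,B_{k-1}$, choose a terminal segment $\sigma$ of $\gamma_k$ disjoint from them. Let $F$ be a finite set containing $\gamma_k\setminus\sigma$ and the symmetric differences of $B_i$ and $\gamma_i$ for $i<k$. For each $i<k$, take a shortest path in $G\setminus F$ from $\gamma_i$ to $\gamma_k$ that avoids the other rays among $\gamma_1,\dots,\gamma_k$. It joins $B_i$ to $\sigma$, and its interior avoids $B_1,\dots,B_{k-1}$. Let $B_k$ be the union of $\sigma$ and these interiors. The sets $B_1,B_2,\dots$ form a $K_\infty$ minor.
\end{proof}

\subsection{Graphs with a $K_\infty$ minor: Proof of Theorem~\ref{T:minor}(ii)}

A time $T$ is a \emph{cut time} of a path $X$ if $X[0,T)$ and $X[T,\infty)$ are disjoint. In that case $\LE(X[T,\infty))$ is a terminal segment of $\LE(X)$.

\begin{proof}[Proof of Theorem~\ref{T:minor}(ii)]
We first find a subdivision of $D$ in $G$. Assign to each vertex $v$ of $D$ its own set $B_v$ of the minor. For each edge $uv$ of $D$, choose an edge of $G$ between $B_u$ and $B_v$. At most three chosen edges meet $B_v$. Their endpoints can be joined inside $B_v$ to one central vertex by paths, possibly trivial, that are disjoint apart from that vertex. This yields a subdivision $\widetilde D$ of $D$ in $G$. Let $S$ be its vertex set.

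For $y\in S$, let $F(y)$ be the set of out-neighbours of $y$ in $\widetilde D$. For $y\notin S$, let $F(y)$ be the set of neighbours of $y$ that are closer to $S$. For adjacent $y$ and $z$, put
\begin{equation}\label{e:noisy}
p(y,z):=(1-\delta_y)\frac{\mathbf 1_{\{z\in F(y)\}}}{|F(y)|}+\frac{\delta_y}{\deg y}.
\end{equation}
We realise each step by first tossing a coin. The step is \emph{regular} if the first term is used, and \emph{noisy} if the second is used.

Take $\delta_y=1/4$ for $y\notin S$. For $y\in S$, let $g(y)<\infty$ be the expected number of visits to $y$ by simple random walk on $\widetilde D$ started at $y$. Choose $\delta_y\in(0,1/4]$ so that $\sum_{y\in S}\delta_yg(y)<\infty$.

Off $S$ the distance to $S$ has drift at most $-1/2$, so the walk visits $S$ infinitely often. It is irreducible, so almost surely these visits are not confined to a finite set. Thus, for every $k$, it reaches a layer of index at least $k$. From there, the probability that it ever takes a noisy step is at most the sum of $\delta_yg(y)$ over the layers of index at least $k$. This tends to $0$ as $k\to\infty$.

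So, with probability arbitrarily close to $1$, two independent walks coincide after suitable stopping times with two independent simple random walks on $\widetilde D$. On this event, their entrance times into all sufficiently high layers are cut times. The initial parts of the walks therefore change only finitely many vertices of the loop-erasures. Transience and the two intersection statements follow from Lemma~\ref{L:circuit}.
\end{proof}

\section{Uniformly elliptic walks on $\Z^d$}\label{s:lattice}

For $d\le2$ the lattice is planar, and Theorem~\ref{T:minor}(i) applies. From now on $d\ge3$, and distances are measured in the $\ell^1$ norm.

We again use \eqref{e:noisy}, but now with a constant noise level. The walk then takes infinitely many noisy steps. We draw $D$ with long, well-separated edges, so that eventually the noise does not affect which edges are followed. We then show that all crossings of a given edge pass through one common point. This forces loops to be erased as they are in $D$.

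\subsection{The drawing and the walk}

A \emph{pattern} is a finite subgraph of $\Z^3$ with directed edges, contained in a slab $\{0\le x_1\le\ell\}$, such that:
\begin{itemize}
\item it meets the plane $x_1=0$ only in \emph{inputs} $(0,i,0)$, $1\le i\le m$;
\item it meets the plane $x_1=\ell$ only in \emph{outputs} $(\ell,2i,0)$, $1\le i\le m'$;
\item each input and each output has a single edge, pointing in the positive first coordinate direction;
\item at a vertex of out-degree $2$, the two outgoing edges point in opposite directions.
\end{itemize}
Each layer $D_k$, with its entering and leaving edges numbered and used as inputs and outputs, has a subdivision that is a pattern $\Pi_k$. To see this, first spread the inputs and outputs far apart by nested planar paths. Then place the vertices far apart and route the edges one at a time. This is possible because degrees are at most $3$ and lattice paths can pass over one another in three dimensions. The pattern $\Pi_1$ has no inputs. For $k\ge2$, let $I_k$ be a pattern of disjoint directed paths joining the $i$-th input to the $i$-th output, one for each edge from $D_{k-1}$ to $D_k$.

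Form the sequence consisting of $\Pi_1$, then $n_2$ copies of $I_2$, then $\Pi_2$, then $n_3$ copies of $I_3$, and so on. Number its terms $j_0,j_0+1,\dots$, and call them \emph{stages}. Magnify stage $j$ by the factor $2^j$. Translate it along the first axis so that its inputs coincide with the outputs of stage $j-1$.

The result is a drawing in $\Z^3\subset\Z^d$ of a subdivision $\widetilde D$ of $D$. Its edges are straight segments, which we call \emph{wires}. A wire $e$ of stage $j$ has length $N_e=2^j$. Let $S$ be the set of lattice points on the wires.

Choosing $j_0,n_2,n_3,\dots$ successively large enough, we ensure the following:
\begin{equation}\label{e:sparse}
\begin{minipage}{0.85\textwidth}
Stage $j$ has at most $j$ wires. Simple random walk on $\widetilde D$, started along any wire, makes more than $j/8$ steps in stage $j$ with probability at most $\eps_j$, where $\sum_j\eps_j<\infty$.
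\end{minipage}
\end{equation}
Indeed, the patterns do not depend on these choices. We may take $\eps_j=2^{-k}$ at the stage of $\Pi_k$, and $\eps_j=0$ at the other stages.

For a vertex $v$ of $\widetilde D$, let $N_v$ be the least length of a wire at $v$, and put $w_v:=\lfloor\sqrt{N_v}\rfloor$. Incoming wires have length $N_v$. The outgoing wires have a common length, either $N_v$ or $2N_v$. Since the wires of stage $j$ are edges of a grid of mesh $2^j$, we have:
\begin{equation}\label{e:sep}
\begin{minipage}{0.85\textwidth}
A point of a wire at $v$ that is at distance at least $N_v/5$ from the other end of that wire is at distance at least $N_v/5$ from every wire not incident to $v$.
\end{minipage}
\end{equation}

For $y\in S$, let $F(y)$ consist of the one or two points that follow $y$ along the wires. For $y\notin S$, let it consist of the neighbours closer to $S$. Define a walk on $\Z^d$ by \eqref{e:noisy}, with
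$$
\delta_y\equiv\delta:=\theta^2/4,\qquad \theta:=1/100 .
$$
Every nearest-neighbour step has probability at least $\delta/(2d)$.

An \emph{excursion} is the part of the walk between two successive visits to $S$. It is called noisy if its first step is noisy. Otherwise it is a single step forward along a wire. Its number of steps $\xi$ satisfies
\begin{equation}\label{e:tail}
\P(\text{the excursion is noisy},\ \xi\ge n)\le\theta^n,\qquad n\ge1 .
\end{equation}
For $n=1$ this is clear. For $n\ge2$, every regular step taken off $S$ reduces the distance to $S$. So at least $n/2$ of the first $n-1$ steps must be noisy, which has probability at most $2^{n}\delta^{n/2}=\theta^n$.

\subsection{Passages and gates}

The \emph{position} of a point on a wire $e$ is its distance from the tail of $e$. The \emph{zone} of $e$ is the set of its points with position in $[N_e/4,N_e/3]$. Let $S_v$ consist of the points in or after the zone on the wires entering $v$, and the points before the zone on the wires leaving $v$. These sets cover $S$.

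A \emph{passage through $v$} starts at a point of $S_v$ and ends at the first visit to the zone of a wire leaving $v$. On the wires at $v$, define the \emph{height} to be the distance from $v$, with a minus sign on incoming wires. The passage is \emph{clean} if:
\begin{enumerate}[(a)]
\item each of its excursions has at most $w_v$ steps;
\item at its visits to $S$, the height is never more than $w_v$ below an earlier value;
\item it has at most $10N_v$ excursions.
\end{enumerate}
We take $j_0$ large, so that $w_v$ is much smaller than $N_v$. By \eqref{e:sep}, until (a) or (b) is violated, every excursion of at most $w_v$ steps ends on a wire at $v$. So the height is defined where it is needed.

\begin{lem}\label{L:passage}
If $j_0$ is large enough, a passage through $v$ is clean with probability at least $1-e^{-w_v/2}$. If $v$ has two outgoing wires and the passage starts on the incoming wire, then, given that it is clean, it is equally likely to end on either outgoing wire.
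\end{lem}

\begin{proof}
Write $N=N_v$ and $w=w_v$. Stop at the end of the passage or at the first violation of (a) or (b). An excursion that is not noisy raises the height by $1$. A noisy one lowers it by at most $\xi$; if $\xi>w$, we count its height increment as $-\xi$. By \eqref{e:tail}, each increment $\Delta$ satisfies
\begin{equation}\label{e:super}
\E[e^{-\Delta}\mid\text{past}]\le e^{-1}+\sum_{n\ge1}(e\theta)^n<\frac12 .
\end{equation}
By the maximal inequality for supermartingales, the probability that the height falls by $b$ or more below its current value is at most $e^{-b}$.

Among the first $10N$ excursions, (a) or (b) is therefore violated with probability at most $10N(\theta^w+e^{-w})$. An excursion satisfying (a) cannot jump over a zone. So if the passage is still running after $10N$ excursions without a violation, the height has increased by at most $2N$. By \eqref{e:super}, this has probability at most $e^{2N}2^{-10N}$. The first assertion follows.

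Suppose that $v$ has two outgoing wires. They are opposite to each other and perpendicular to the incoming wire. The reflection that exchanges them fixes the incoming wire pointwise. By \eqref{e:sep}, it preserves the transition probabilities at every point that a clean passage can visit. This proves the second assertion.
\end{proof}

Consider a clean passage through $v$ that starts on a wire $e$ and ends on a wire $e'$. By (a) and (b), it can visit the third wire at $v$, if there is one, only within distance $2w_v$ of $v$.

A walk started in a zone performs successive passages, each starting where the previous one ended. By Lemma~\ref{L:passage}, we can couple it with a simple random walk on $\widetilde D$ that follows the same wires up to the first passage that is not clean. From that passage on, the simple random walk is continued independently.

Let $A_j$ be the union of the zones in the stages $j,j+1,\dots$.

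\begin{lem}\label{L:gates}
Let $X,Y$ be independent walks started in $A_j$, coupled as above with independent simple random walks $Z,Z'$. With probability tending to $1$ as $j\to\infty$, uniformly in the starting points, the following hold.
\begin{enumerate}[(i)]
\item All passages of $X$ and $Y$ are clean.
\item Each wire $e$ has a point $g_e$, called its \emph{gate}, with position in $[N_e/2,3N_e/4]$ and with this property: every passage of $X$ or $Y$ that starts on $e$ visits the hyperplane through $g_e$ perpendicular to $e$ exactly once, and does so at $g_e$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:sparse} and Lemma~\ref{L:passage}, outside an event of probability at most
$$
\sum_{i\ge j}\big(2\eps_i+i\,e^{-c2^{i/2}}\big),
$$
all passages are clean and each walk starts at most $i/8$ passages in each stage $i$. Here and below $c>0$ is an absolute constant.

Fix a wire $e$ of stage $i\ge j$, with head $v$. Put $N=2^i$ and $w=w_v$. The candidates for its gate are the positions
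$$
a=N/2+10wl,\qquad 0\le l<n:=\lfloor N/(40w)\rfloor .
$$
For a passage starting on $e$ and a candidate $a$, consider the time window from the first visit to $e$ at a position $\ge a-4w$ to the first visit at a position $\ge a+4w$. Say that $a$ \emph{fails} in this passage if, within the window and before any violation of (a) or (b), a noisy excursion starts at some position $y$ and has at least $|y-a|$ steps.

Suppose that the passage is clean and $a$ does not fail. Excursions outside the window start at distance more than $w$ from the hyperplane at $a$. Noisy excursions inside the window do not touch this hyperplane. All other excursions are single forward steps. So the passage visits the hyperplane exactly once, at the point $a$ of the wire.

We now bound the probability of failure. From a position $y$, a return to $y$ before any violation requires either a noisy step at $y$, or a fall in height by $1$ after the forward step. This has probability at most $\delta+e^{-1}<1/2$. So the expected number of excursions from $y$ is at most $2$. By \eqref{e:tail}, given the past at the start of the window, $a$ fails with probability at most
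$$
2\Big(\theta+2\sum_{m\ge1}\theta^m\Big)<\frac12 .
$$

Until a violation occurs, the windows of different candidates are disjoint in time. Reveal the outcomes in chronological order, for the first $\lfloor i/8\rfloor$ passages of $X$ starting on $e$ and then for those of $Y$. Windows that do not occur count as non-failures. The failure indicators are then dominated by independent fair coins. Hence the probability that every candidate fails in at least one of these passages is at most
$$
(1-2^{-i/4})^n\le e^{-c2^{i/4}}.
$$
Summing over the at most $i$ wires of stage $i$, and over $i\ge j$, proves the lemma. On wires where no passage starts, the gate is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lattice}}

\begin{proof}
\textbf{Step 1.} We show that the walk almost surely hits $A_j$, for every $j$ and from every starting point.

Off $S$ the distance to $S$ has uniformly negative drift, so the walk visits $S$ infinitely often. By Lemma~\ref{L:passage}, the probability of hitting $A_j$ is at least $1/2$ from all but finitely many points of $S$. By irreducibility it is positive from the remaining ones. It is thus bounded below on $S$, and L\'evy's zero--one law gives the claim.

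Apply the strong Markov property to $X$ and $Y$ at their hitting times of $A_j$. Since $j$ is arbitrary, it suffices to prove the theorem on the event of Lemma~\ref{L:gates} for the walks after these times. We work on that event.

Both walks then tend to infinity, so the walk is transient. By Lemma~\ref{L:circuit}, $Z$ and $Z'$ have infinitely many wires in common. Both $X$ and $Y$ visit the gate of each such wire. Hence $|X\cap Y|=\infty$.

\textbf{Step 2.} We cut the walks at the gates.

Let the \emph{tube} of a wire $e$ be the set of lattice points within distance $\sqrt{N_e}$ of $e$. The hyperplane through $g_e$ divides it into two parts. Let the \emph{cell} $C_v$ be the union, over the wires at $v$, of the parts lying strictly on the side of $v$. Two tubes meet only near a common endpoint of their wires. So the cells are disjoint and contain no gates.

By Lemma~\ref{L:gates} and the observation after Lemma~\ref{L:passage}, from its first gate onwards $X$ has the following form. Each time $Z$ follows a wire $e$ into $v$ and then a wire $e'$ out of $v$, the walk $X$ goes from $g_e$ to $g_{e'}$, and stays in $C_v$ in between.

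Let $e_0$ be a wire by which $Z$ passes from one layer to the next. If this layer is high enough, the later cells and gates avoid the finite initial part of $X$. The visit of $X$ to $g_{e_0}$ is then a cut time. So $e_0$ is an edge of $\LE(Z)$, and $g_{e_0}\in\LE(X)$.

\textbf{Step 3.} We show that from $g_{e_0}$ onwards, $\LE(X)$ follows $\LE(Z)$.

Suppose that $\LE(X)$ is at $g_e$, where $e$ is an edge of $\LE(Z)$ with head $v$. Let $e'$ be the next edge of $\LE(Z)$, which is the wire by which $Z$ last leaves $v$. By the last-exit rule, $\LE(X)$ enters $C_v$. It stays there until it reaches the gate of a wire leaving $v$.

If $v$ has out-degree $1$, this gate is $g_{e'}$. Otherwise $e$ is the only wire entering $v$. The part of $X$ that follows its last visit to $g_e$ is then its last stay in $C_v$, and that stay ends at $g_{e'}$. In both cases $\LE(X)$ goes from $g_e$ through $C_v$ to $g_{e'}$.

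By induction, all but finitely many points of $\LE(X)$ lie in cells of vertices of $\LE(Z)$ or are gates of edges of $\LE(Z)$. The same holds for $Y$ and $Z'$. The cells are finite and disjoint, and $\LE(Z)\cap\LE(Z')$ is finite by Lemma~\ref{L:circuit}. Hence $\LE(X)\cap\LE(Y)$ is finite.
\end{proof}

\subsection{Discussion of the reversible case}

The three-state block in Proposition~\ref{P:inf} is not reversible: its cycle $0\to2\to1\to0$ cannot be traversed backwards. This is what allows the routes from $1$ to $0$, from $0$ to $2$, and from $1$ to $2$ all to avoid the third state with probability close to $1$. In a reversible triangle this is impossible, since it would require each of the three edges to belong to the random spanning tree with probability close to $1$.

For reversible walks, Theorem~\ref{T:minor}(i) gives a positive answer on every graph without a $K_\infty$ minor. Our arguments do not decide the reversible case on other graphs, and they say nothing about simple random walk on $\Z^3$. They do show that any proof for all networks must use reversibility, whereas the proof of \eqref{e:LPS} does not.

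\end{document}
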